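\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\rr}{\mathbb{R}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\ppk}{p_1,\dots,p_k}
\newcommand{\rk}{\operatorname{rk}}

\title{Counting Orders of Events by Insertion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Stanley bounded the number of orders in which $k$ spacelike separated events can occur by a sum of Stirling numbers. He showed that, after a large dilation of space, the bound is attained exactly for generic events. We prove the bound and both directions of this criterion by one short induction, using a form of Cover's recurrence that needs no general position. The method also decides which separation graphs attain Stanley's chromatic bound.
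\end{abstract}

\section{Introduction.}

An \emph{event} in Minkowski space $\rr^{1,n}$, $n\geq 1$, is a pair $p=(t,x)$ consisting of a time $t\in\rr$ and a position $x\in\rr^n$. Two events $(s,x)$ and $(t,y)$ are \emph{spacelike}, \emph{lightlike} or \emph{timelike separated} according as $|s-t|$ is less than, equal to or greater than $|x-y|$. An observer with velocity $v$, where $|v|<1$, assigns to $p_i=(t_i,x_i)$ the time $\tau_i(v)/\sqrt{1-|v|^2}$, where
\begin{equation}\label{eq:tau}
 \tau_i(v)=t_i-x_i\cdot v .
\end{equation}
The observer therefore orders $\ppk$ by the values of the affine functions $\tau_1,\dots,\tau_k$. Let $\cO(\ppk)$ be the number of orders, without ties, that arise in this way.

\medskip
\textbf{Main problem.} How large can $\cO(\ppk)$ be, and for which events is it largest?
\medskip

Stanley \cite[Thm.~2.3]{st} showed that the maximum is
\[
 f(n,k)=c(k,k)+c(k,k-1)+\cdots+c(k,k-n),
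\]
where $c(k,j)$ counts the permutations of $[k]=\{1,\dots,k\}$ with $j$ cycles. He also showed that generic events, and no others, reach it after a large dilation of space. The precise statement is Theorem~\ref{thm:main} below. His proof treats generic events by Zaslavsky's theorem \cite{zas} and the characteristic polynomial of the partition lattice. It then compares other events with generic ones by coning and the broken circuit theorem, and a further argument makes the comparison strict.

We replace all three steps by one induction on $k$, which uses only convexity and the recurrence for $c(k,j)$. The idea of adding one point at a time is due to Cover \cite{cover}, who applied it to points in general position. Our observation is that, for affine functions on a convex set, it gives an identity valid in degenerate position as well. The definition of genericity splits into the same $k$ cases as this identity, so the equality criterion comes out together with the bound.

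Section~\ref{sec:space} contains the whole proof and a comparison with earlier work. Sections~\ref{sec:time} and~\ref{sec:cycles} give two further uses of the method.

\section{Events that are pairwise spacelike.}\label{sec:space}

By a \emph{domain} we mean a convex subset of a Euclidean space that is open in its affine span. A single point and the empty set are allowed. Suppose that an affine function vanishes at a point $v$ of a domain $X$, but not on all of $X$. Then it takes both signs at points of $X$ arbitrarily near $v$, and its zero set in $X$ is a domain of dimension $\dim X-1$.

Let $\tau_1,\dots,\tau_k$ be any affine functions on $X$. For $j\leq k$, an order $\sigma=\sigma_1\cdots\sigma_j$ of $[j]$ \emph{occurs} at $v$ if $\tau_{\sigma_1}(v)<\cdots<\tau_{\sigma_j}(v)$. Write $N_j(X)$ for the number of orders of $[j]$ that occur somewhere in $X$, and put
\[
 X_i=\{v\in X:\tau_i(v)=\tau_k(v)\},\qquad 1\leq i<k.
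\]

\begin{lemma}\label{lem}
If $k\geq 2$ and no two of $\tau_1,\dots,\tau_k$ are identical on $X$, then
\[
 N_k(X)=N_{k-1}(X)+\sum_{i=1}^{k-1}N_{k-1}(X_i).
\]
\end{lemma}

\begin{proof}
Fix an order $\sigma$ of $[k-1]$ occurring in $X$. The set $R$ of points where it occurs is convex and open in $X$, and the lower-dimensional sets $X_i$ cannot cover $R$. So there is at least one place where $k$ can be inserted into $\sigma$ to give an order occurring in $X$. Set aside the earliest such place. We claim that the place directly after $i$ is among those remaining if and only if $R$ meets $X_i$.

If it is among them, then $\tau_k-\tau_i$ takes both signs on $R$, and hence vanishes somewhere on $R$. Conversely, at a point of $R\cap X_i$ the only tie is between $i$ and $k$. A small move breaks this tie either way, so $k$ can come both directly before and directly after $i$.

Thus $\sigma$ has one extension, plus one more for each $i$ such that $\sigma$ occurs in $X_i$. Now sum over $\sigma$.
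\end{proof}

The \emph{rank} $\rk\pi$ of a partition $\pi$ of $[k]$ is $k$ minus its number of blocks. Let $X_\pi$ be the set of $v\in X$ such that $\tau_i(v)=\tau_j(v)$ whenever $i$ and $j$ share a block. We call $\tau_1,\dots,\tau_k$ \emph{generic on} the $n$-dimensional domain $X$ if
\begin{equation}\label{eq:gen}
 \dim X_\pi=n-\rk\pi
\end{equation}
for every $\pi$, where a negative right-hand side means that $X_\pi$ is empty.

\begin{theorem}\label{thm:affine}
For any affine functions $\tau_1,\dots,\tau_k$ on a domain $X$ of dimension $n\geq 0$, we have $N_k(X)\leq f(n,k)$. Equality holds if and only if the functions are generic on $X$.
\end{theorem}

\begin{proof}
We use induction on $k$. If two of the functions are identical on $X$, then $N_k(X)=0<f(n,k)$, and (\ref{eq:gen}) fails for a partition of rank one. So assume that no two are identical. If $k=1$ or $n=0$, then $N_k(X)=1=f(n,k)$ and the functions are generic. Otherwise each $X_i$ is empty or has dimension $n-1$, and Lemma~\ref{lem} and induction give
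\[
 N_k(X)\leq f(n,k-1)+(k-1)f(n-1,k-1)=f(n,k).
\]
The last step is the usual recurrence $c(k,j)=c(k-1,j-1)+(k-1)c(k-1,j)$. Since $f(n-1,k-1)>0$, induction also shows that equality holds if and only if
\begin{enumerate}
\item[(a)] $\tau_1,\dots,\tau_{k-1}$ are generic on $X$, and
\item[(b)] for each $i<k$, $\dim X_i=n-1$ and $\tau_1,\dots,\tau_{k-1}$ are generic on $X_i$.
\end{enumerate}
Every partition $\pi$ of $[k]$ comes from a partition $\pi'$ of $[k-1]$, either by adding the block $\{k\}$ or by adding $k$ to the block of some $i$. In the first case $X_\pi=X_{\pi'}$ and $\rk\pi=\rk\pi'$. In the second $X_\pi=(X_i)_{\pi'}$ and $\rk\pi=\rk\pi'+1$. Hence (a) is condition (\ref{eq:gen}) for the partitions of the first kind, and (b) is condition (\ref{eq:gen}) for those of the second kind.
\end{proof}

Events $\ppk$ are \emph{generic} if the functions (\ref{eq:tau}) are generic on $\rr^n$. For $p=(t,x)$ put $p(a)=(t,ax)$. We can now read off Stanley's theorem.

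\begin{theorem}\label{thm:main}
Spacelike separated events $\ppk\in\rr^{1,n}$ satisfy
\[
 \cO(\ppk)\leq f(n,k).
\]
They are generic if and only if $\cO(p_1(a),\dots,p_k(a))=f(n,k)$ for all sufficiently large $a$. In particular, for generic events with $n\geq k-1$, all $k!$ orders occur once $a$ is large enough.
\end{theorem}

\begin{proof}
For $a>0$ let $B_a=\{v\in\rr^n:|v|<a\}$. Since $t_i-(ax_i)\cdot v=\tau_i(av)$, we have $\cO(p_1(a),\dots,p_k(a))=N_k(B_a)$. Theorem~\ref{thm:affine} with $X=B_1$ gives the bound. For large $a$ the ball $B_a$ meets each of the finitely many nonempty affine subspaces $(\rr^n)_\pi$, necessarily in a set of the same dimension. Genericity on $B_a$ is then equivalent to genericity on $\rr^n$, so Theorem~\ref{thm:affine} with $X=B_a$ gives the criterion. Finally, $f(n,k)=k!$ when $n\geq k-1$.
\end{proof}

The same proof settles equality without any dilation: $\cO(\ppk)=f(n,k)$ if and only if the $\tau_i$ are generic on $B_1$.

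\medskip
\textsc{Note on genericity.} Let $H_{ij}\subset\rr^n$ be the hyperplane $\tau_i=\tau_j$. Condition (\ref{eq:gen}) says that any $r$ of the $H_{ij}$ whose pairs $ij$ form a forest meet in dimension $n-r$ if $r\leq n$, and do not meet if $r>n$. Equivalently, $\pi\mapsto(\rr^n)_\pi$ identifies the partitions of rank at most $n$ with the intersection poset of the $H_{ij}$. This is the notion used in Stanley's proof. The requirement in \cite{st} that no $n+1$ hyperplanes meet must be read as referring to forests, because $H_{12}\cap H_{23}\subseteq H_{13}$ always holds; compare \cite[\S2]{sw}.

Almost all $k$-tuples of events are generic. Indeed, $(\rr^n)_\pi$ is defined by the $\rk\pi$ linear equations that tie each nonminimal element of a block to the minimal one. Their coefficients and constant terms can be prescribed independently, so (\ref{eq:gen}) holds off the zero set of a nonzero determinant.

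\medskip
\textsc{Note on earlier proofs.} Cover \cite{cover} found the recurrence $Q(k+1,d)=Q(k,d)+kQ(k,d-1)$ for the number of orders that linear functionals induce on $k$ points in general position in $\rr^d$. Lemma~\ref{lem} adapts his insertion argument. Good and Tideman \cite{gt}, and later Skala \cite{skala}, used inductions of this kind for orders by distance from a moving point. An induction confined to generic configurations of one type must show that the restriction to a hyperplane is again such a configuration. It was in the treatment of restrictions that Zaslavsky \cite{zas2} found an oversight in \cite{gt}. Theorem~\ref{thm:affine} leaves nothing to check at this step, and it also shows that every degeneracy loses an order.

The related counts and bounds in \cite{zas2,st2,pp} go through intersection posets or matroids. Shapere and Wilczek \cite[\S2]{sw} count the orders of generic events by following the flats as they leave the unit ball.

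\section{Events with causal relations.}\label{sec:time}

Now allow timelike separated pairs, but no lightlike ones. The \emph{separation graph} $G$ has vertex set $[k]$, and its edges are the spacelike separated pairs. For any simple graph $G$ on $k$ vertices, write its chromatic polynomial as $\chi_G(t)=t^k-a_1t^{k-1}+a_2t^{k-2}-\cdots$, and put
\[
 f(n,G)=1+a_1+\cdots+a_n .
\]
Call a partition of the vertices \emph{connected} if each block induces a connected subgraph. The following inequality, with a necessary condition for equality, is \cite[Thm.~3.2]{st}. To prove it we replace insertion by the familiar deletion--contraction step of \cite{st0,zas}.

\begin{theorem}\label{thm:graph}
Events $\ppk\in\rr^{1,n}$ with separation graph $G$ satisfy $\cO(\ppk)\leq f(n,G)$. Equality holds if and only if \textup{(\ref{eq:gen})} holds, with $X=B_1$, for every connected partition $\pi$.
\end{theorem}

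\begin{proof}
Let $G$ be any simple graph whose vertices carry affine functions on a domain $X$. A point of $X$ at which no edge has tied ends orients each edge toward the larger value. Let $N_G(X)$ count the orientations so obtained. A timelike separated pair is ordered in the same way throughout $B_1$, so for the separation graph $\cO(\ppk)=N_G(B_1)$. We prove the assertion for $N_G(X)$, with $\dim X=n\geq0$, by induction on the number of edges.

We have $f(n,G)=1$ if $n=0$ or $G$ has no edges. Otherwise, for an edge $e$, the identity $\chi_G=\chi_{G-e}-\chi_{G/e}$ gives
\[
 f(n,G)=f(n,G-e)+f(n-1,G/e),
\]
where parallel edges of $G/e$ are identified. In particular $f(n,G)\geq1$ always. If some edge is tied on all of $X$, then $N_G(X)=0$ and (\ref{eq:gen}) fails for a connected partition of rank one. Assume that there is no such edge. If $n=0$ or $G$ has no edges, then $N_G(X)=1$ and the condition holds.

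In the remaining case choose an edge $e=ij$. The set $X_e\subset X$ where $\tau_i=\tau_j$ is empty or has dimension $n-1$. On it we give the merged vertex of $G/e$ this common function. The points of $X$ inducing a given orientation of $G-e$ form a convex set open in $X$. On this set $e$ takes both directions if the set meets $X_e$, and one direction otherwise. Hence
\[
 N_G(X)=N_{G-e}(X)+N_{G/e}(X_e).
\]
The connected partitions of $G$ are those of $G-e$, together with those in which $i$ and $j$ share a block. The latter correspond to the connected partitions of $G/e$, with rank raised by one. The bound and the criterion now follow by induction, as in Theorem~\ref{thm:affine}.
\end{proof}

Stanley \cite[\S3]{st} asked for which graphs $G$ the bound can be attained. The criterion gives the answer.

\begin{corollary}
For $n\geq2$, there are events in $\rr^{1,n}$ with separation graph $G$ and $\cO(\ppk)=f(n,G)$ if and only if $G$ is a disjoint union of complete graphs. For $n=1$, there are such events whenever $G$ is the separation graph of some events in $\rr^{1,1}$.
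\end{corollary}

\begin{proof}
Suppose that $n\geq2$ and equality holds, and let $ij$ and $jl$ be distinct edges. The partition whose only nonsingleton block is $\{i,j,l\}$ is connected and has rank two. So $p_i,p_j,p_l$ are simultaneous for some observer, and $il$ is an edge. Thus every component of $G$ is complete.

Conversely, suppose that every component is complete. Take $k$ generic events. Their positions are distinct, so a large dilation makes them pairwise spacelike separated, with the $\tau_i$ generic on $B_1$. Add $mT$ to the times of the events in the $m$th component of $G$. For large $T$ the separation graph becomes $G$, while $(B_1)_\pi$ is unchanged for each connected $\pi$. Theorem~\ref{thm:graph} gives equality.

For $n=1$, a small perturbation makes the events generic without changing $G$. Each edge is then tied at exactly one velocity, which lies in $B_1$, and $(B_1)_\pi$ is empty when $\rk\pi\geq2$. Again Theorem~\ref{thm:graph} applies.
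\end{proof}

\section{Why do cycles appear?}\label{sec:cycles}

The number $f(n,k)$ counts the permutations of $[k]$ with at least $k-n$ cycles. The proof of Lemma~\ref{lem} attaches such a permutation $\Phi_X(\sigma)$ to each order $\sigma$ occurring in an $n$-dimensional domain $X$. For $k=1$ take the identity. For $k\geq2$ let $\sigma'$ be $\sigma$ with $k$ deleted.
\begin{enumerate}
\item[(i)] If $\sigma$ has $k$ in the earliest place among the extensions of $\sigma'$ occurring in $X$, add the fixed point $k$ to $\Phi_X(\sigma')$.
\item[(ii)] Otherwise $k$ directly follows some $i$ in $\sigma$, and $\sigma'$ occurs in $X_i$. Insert $k$ directly after $i$ in the cycle notation of $\Phi_{X_i}(\sigma')$.
\end{enumerate}

\begin{theorem}
The map $\Phi_X$ is an injection from the orders of $[k]$ occurring in $X$ to the permutations of $[k]$ with at least $k-n$ cycles. It is a bijection if and only if $\tau_1,\dots,\tau_k$ are generic on $X$.
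\end{theorem}

\begin{proof}
Rule (i) creates a cycle. Rule (ii) lowers the dimension of the domain, so it is used at most $n$ times. Hence there are at least $k-n$ cycles. The preimage of $k$ under the permutation $\Phi_X(\sigma)$ tells us which rule was used, and with which $i$. By induction we recover $\sigma'$, and then $\sigma$. The last assertion follows from Theorem~\ref{thm:affine}.
\end{proof}

\begin{example}
The events $(0,0)$, $(0,-1)$, $(-1,-3)$ in $\rr^{1,1}$ give $\tau_1=0$, $\tau_2=v$, $\tau_3=3v-1$. As $v$ runs through $X=(-1,1)$, the orders are $321$, $312$, $132$, $123$. Their images are $(1)(2)(3)$, $(12)(3)$, $(13)(2)$, $(1)(23)$.
\end{example}

Ordering points $q_1,\dots,q_k\in\rr^n$ by their distance from $v$ is the case $\tau_i(v)=|q_i|^2-2q_i\cdot v$, $X=\rr^n$. Here the maximum $f(n,k)$ is due to Good and Tideman \cite{gt}. Carbonero et al.\ \cite[\S1]{car} remark that they know no proof of that result which associates permutations with the orders. The map $\Phi_X$ is such a correspondence, defined recursively, for every configuration that attains the maximum.

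\end{document}
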